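\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\HDFOLR}{\mathsf{HDFOLR}}
\newcommand{\Sen}{\mathsf{Sen}}
\newcommand{\card}{\mathsf{card}}
\newcommand{\nom}{\mathsf{n}}
\newcommand{\rigid}{\mathtt{r}}
\newcommand{\ext}{\mathtt{e}}
\newcommand{\any}{\mathtt{any}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\at}[1]{@_{#1}\,}
\newcommand{\store}[1]{{\downarrow}#1\,{\cdot}\,}
\newcommand{\Exists}[1]{\exists #1\,{\cdot}\,}
\newcommand{\red}{{\upharpoonright}}
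\newcommand{\pcase}[1]{\par\smallskip\noindent[\,\emph{#1}\,]\enspace}

\begin{document}

\begin{frontmatter}

\title{Omitting Types Theorem in hybrid-dynamic first-order logic\\
via limits of Kripke structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Omitting Types Theorem of
G\u{a}in\u{a}, Badia and Kowalski for fragments of hybrid-dynamic first-order
logic with rigid symbols. Forcing is not used. The required model is the
\emph{limit} of a sequence of models of the theory, and it is verified by one
induction with three cases. The proof covers every infinite cardinal, regular or
singular, and compactness is assumed only for the uncountable ones. We also state
explicitly two conventions on which the original proof relies, and we show by
examples that the theorem is false if either of them is dropped.
\end{abstract}

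\begin{keyword}
Hybrid logic \sep dynamic logic \sep Henkin construction \sep reduced product
\sep Omitting Types Theorem
\end{keyword}

\end{frontmatter}

\section{Introduction}

\paragraph{Hybrid-dynamic logics}
Hybrid-dynamic first-order logic with rigid symbols ($\HDFOLR$) speaks about
Kripke structures that carry a many-sorted first-order structure at each world.
It has nominals for naming worlds, regular expressions for moving between them,
and quantifiers over worlds and over the data that all worlds share. Many
familiar hybrid and dynamic logics are fragments of it.

\paragraph{Omitting Types Theorem (OTT)}
The main result of G\u{a}in\u{a}, Badia and Kowalski~\cite{GBK}\footnote{All
references to \cite{GBK} are to the arXiv version of March 2022.} concerns a
fragment closed under negation and retrieve, and a signature of power at most
$\alpha$. It says that a satisfiable theory which $\alpha$-omits each of $\alpha$
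types has a model omitting all of them, provided that $\alpha=\omega$ or the
fragment is compact. It has been applied to completeness and L\"owenheim-Skolem
theorems~\cite{GBK} and to Robinson consistency~\cite{GBK-rob}. The result is not
an instance of the classical theorems. Iteration of actions is not first-order,
and a fragment may lack equality, disjunction and quantifiers, so that a type
which is not isolated in the fragment can become isolated in a larger logic.

\paragraph{Limits instead of forcing}
The proof in \cite{GBK}, the only one known to us, extends the forcing
of~\cite{Gai20}. It needs initial models of sets of basic sentences, compactness
for such sentences, a forcing relation and generic sets. These are tied together
by three inductions of ten cases each: monotonicity of forcing, the Generic Model
Theorem and the Semantic Forcing Theorem.

We replace this apparatus by two observations. First, every sequence of Kripke
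structures has a limit, whose elements are terms, two terms being identified when
their values eventually agree. Since the identification is made in the
structures, it does not matter which atomic sentences the fragment has. Second,
all operators other than negation can be handled at once: a sentence is true
precisely when, after finitely many elements have been named, a finite set of
simpler sentences bears witness to it. For a possibility the witness describes a
whole path, so composition, union and iteration need no separate treatment. It
then remains to choose models of the theory one after another, keeping finitely
many facts from each. No theorem from the literature is used in the proof.

\paragraph{Two conventions}
The proof in \cite{GBK} uses two assumptions that are not listed in the statement
of its theorem: the fragment can say that one named world is a successor of
another, and the variables of a type admit at most $\alpha$ substitutions, as they
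do when there are finitely many of them. We make both explicit. They do not
exclude any case covered by the original argument (Remarks~\ref{rem:edges}
and~\ref{rem:scope}), and without either of them the statement is false
(\S\ref{sec:examples}).

\paragraph{Earlier work}
The outline of our construction, with new constants and one requirement met at
each stage, is that of the classical proof going back to Henkin~\cite{Hen54} and
Orey~\cite{Ore56}; see \cite[\S2.2]{CK}, which includes the uncountable case.
Witnesses are modelled on the clauses of a consistency property~\cite{Kei71}, and
naming successor worlds by new nominals is standard in hybrid and hybrid-dynamic
logic~\cite{BRV,PT}. The limit is essentially the named part of a reduced
product~\cite{FMS}, and Theorem~\ref{th:limit} is a relative of \L o\'s's theorem
and of the Tarski-Vaught test. For other logics there are proofs by Baire
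category, see \cite{ADI,CI,ET}. Our contribution is to combine the classical
ideas into a short argument that works uniformly for the fragments of $\HDFOLR$.

\paragraph{Structure of the paper}
The logic is recalled in \S\ref{sec:logic}. Substitutions, fragments and
witnesses are the subject of \S\ref{sec:concepts}, and limits that of
\S\ref{sec:limits}. The OTT is proved in \S\ref{sec:ott}, and the two
counterexamples are given in \S\ref{sec:examples}.

\section{Hybrid-dynamic first-order logic with rigid symbols (\textbf{HDFOLR})}
\label{sec:logic}

This section fixes notation for the logic defined in \cite{GBK}.

\paragraph{Signatures}
A signature $\Delta=(\Sigma^\nom,\Sigma^\rigid\subseteq\Sigma)$ has two parts.
The part $\Sigma^\nom$ has a single sort $\any$, constants $k,l,\dots$
(\emph{nominals}) and binary relation symbols $\lambda$ (\emph{modalities}).
The part $\Sigma$ is a many-sorted first-order signature. Its sorts and symbols
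are \emph{rigid} if they lie in the subsignature $\Sigma^\rigid$, and
\emph{flexible} otherwise. The set $S^\ext$ consists of $\any$ and the rigid
sorts. New constants and variables always have sorts in $S^\ext$, and $\Delta[C]$
is the result of adding a set $C$ of them to $\Delta$, as nominals and rigid
constants. The \emph{power} of $\Delta$ is the number of its sorts and symbols,
or $\omega$ if that number is finite.

\paragraph{Kripke structures}
A Kripke structure $\A=(W,M)$ over $\Delta$ consists of a $\Sigma^\nom$-structure
$W$, whose elements are the \emph{worlds}, and a $\Sigma$-structure $M_w$ for each
world $w$. All the $M_w$ have the same $\Sigma^\rigid$-reduct. All carrier sets
are non-empty, so $\A$ can be expanded to any $\Delta[C]$.

\paragraph{Actions}
An action $\act$ is a regular expression built from modalities by composition,
union and iteration~${}^*$. It denotes the corresponding relation $W_\act$ on
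worlds. Thus $(w,w')\in W_\act$ iff there are a word $\lambda_1\dots\lambda_n$ in
the regular language of $\act$, where $n\geq0$, and worlds $w=w_0,\dots,w_n=w'$
with $(w_{m-1},w_m)\in W_{\lambda_m}$ for $1\leq m\leq n$.

\paragraph{Hybrid terms}
For each nominal $k$, every sort, function symbol or relation symbol $x$ of
$\Sigma$ has a copy $@_kx$, with $@_kx=x$ when $x$ is rigid. The copy of
$\sigma\colon s_1\dots s_n\to s$ has type $@_ks_1\dots @_ks_n\to @_ks$, and
similarly for relation symbols. At a world $w$, the symbol $x$ is interpreted in
$M_w$, and $@_kx$ is interpreted as $x$ is in $M_{W_k}$. \emph{Hybrid terms} are
the ground terms built from function symbols and their copies. \emph{Rigid terms}
are those built from the copies alone.

\paragraph{Sentences}
Sentences are generated by
\[
\gamma\Coloneqq k\mid t=t'\mid \varpi(t_1,\dots,t_n)\mid\neg\gamma\mid
\vee\Phi\mid\at{k}\gamma\mid\store{z}\gamma'\mid\Exists{X}\gamma''\mid
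\pos{\act}\gamma .
\]
The first three forms are \emph{atomic}; in them $\varpi$ is a relation symbol of
$\Sigma$ or a copy of one, and the terms are hybrid terms of matching sorts.
Further, $\Phi$ is a finite set of sentences, $z$ is a nominal variable, $X$ is a
finite set of variables, and $\gamma'$ and $\gamma''$ are sentences over
$\Delta[z]$ and $\Delta[X]$. There are countably many variables of each sort, and
bound variables are kept distinct from all other symbols.

\paragraph{Satisfaction relation}
Equations, relational atoms, $\neg$ and $\vee$ are evaluated at a world $w$ as in
first-order logic. The other clauses are:
\begin{itemize}[nosep]
\item $\A\models^w k$ iff $w=W_k$;
\item $\A\models^w\at{k}\gamma$ iff $\A\models^{W_k}\gamma$;
\item $\A\models^w\store{z}\gamma$ iff $\gamma$ holds at $w$ in the expansion of
$\A$ that interprets $z$ as $w$;
\item $\A\models^w\Exists{X}\gamma$ iff $\gamma$ holds at $w$ in some expansion of
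$\A$ to $\Delta[X]$;
\item $\A\models^w\pos{\act}\gamma$ iff $\A\models^{w'}\gamma$ for some $w'$ with
$(w,w')\in W_\act$.
\end{itemize}
We write $\A\models\gamma$ if $\gamma$ holds at all worlds. Models,
satisfiability and consequence refer to this global relation. Two sentences are
\emph{equivalent} if they hold at the same worlds of every Kripke structure.
Observe that each $\A$ satisfies exactly one of $\at{k}\gamma$ and
$\at{k}\neg\gamma$, and that reinterpreting a constant has no effect on the
sentences in which it does not occur.

\section{Logical concepts}\label{sec:concepts}

\subsection{Substitutions}

A \emph{name} of sort $\any$ is a nominal. For a sort $s$ of $\Sigma$, a
\emph{name} of sort $s$ is a rigid term of sort $@_ks$, for some $k$. The value of
a name $t$ in $\A$ does not depend on the world, and we denote it by $\A_t$.

Given sets $C_1$ and $C_2$ of new constants, a \emph{substitution}
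$\theta\colon C_1\to C_2$ over $\Delta$ assigns to each $c\in C_1$ a name
$\theta(c)$ over $\Delta[C_2]$ of the same sort. For a sentence $\gamma$ over
$\Delta[C_1]$, we obtain $\theta(\gamma)$ by writing $\theta(c)$ for $c$
everywhere, subscripts of $@$ included. For $\A$ over $\Delta[C_2]$, the structure
$\A\red_\theta$ over $\Delta[C_1]$ agrees with $\A$ on $\Delta$ and interprets
each $c$ as $\A_{\theta(c)}$. Since $\theta(c)$, like $c$, has one value at all
worlds, the usual induction on terms and sentences gives the substitution rule.

\begin{fact}\label{fact:subst}
$\A\models^w\theta(\gamma)$ iff $\A\red_\theta\models^w\gamma$.
\end{fact}

\subsection{Fragments}

We keep only the part of the definition in \cite[\S4.2]{GBK} that we need, so
every fragment in the sense of that paper is a fragment in the following sense.

\begin{definition}[Fragment]\label{def:fragment}
A fragment $\Lg$ is given by a class of signatures and, for each $\Delta$ in the
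class, a set $\Sen^\Lg(\Delta)$ of sentences over $\Delta$, subject to three
conditions.
\begin{enumerate}[label=(F\arabic*),nosep]
\item If $\Delta$ is a signature of $\Lg$, then so is every $\Delta[C]$.
\item\label{F2} Every substitution $C_1\to C_2$ over $\Delta$ maps
$\Sen^\Lg(\Delta[C_1])$ into $\Sen^\Lg(\Delta[C_2])$. In particular,
$\Sen^\Lg(\Delta)\subseteq\Sen^\Lg(\Delta[C])$.
\item\label{F3} The immediate subsentences of an $\Lg$-sentence over $\Delta$ are
$\Lg$-sentences, over $\Delta$, $\Delta[z]$ or $\Delta[X]$ as appropriate.
\end{enumerate}
\end{definition}

We say that $\Lg$ \emph{expresses} a sentence over $\Delta$ if that sentence is
equivalent to a member of $\Sen^\Lg(\Delta)$. An \emph{edge} is a sentence
$\at{k}\pos{\lambda}l$, where $k,l$ are nominals and $\lambda$ is a modality.
The fragment $\Lg$
\begin{itemize}[nosep]
\item is \emph{semantically closed under negation and retrieve} if it expresses
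$\neg\gamma$ and all $\at{k}\gamma$ whenever it expresses $\gamma$;
\item \emph{expresses its edges} if it expresses all edges $\at{k}\pos{\lambda}l$
over $\Delta$ whenever $\lambda$ occurs in a member of $\Sen^\Lg(\Delta)$;
\item is \emph{compact} if every finitely satisfiable subset of any
$\Sen^\Lg(\Delta)$ is satisfiable.
\end{itemize}

\begin{remark}\label{rem:edges}
The proof in \cite{GBK} presupposes that $\Lg$ expresses its edges. It defines the
forcing of $\pos{\act}\gamma$ through the forcing of sentences $\pos{\act}l$, and
property P2 in its \S6 adds $\at{k}\pos{\act}l$ to a set of $\Lg$-sentences that
contains $\at{k}\pos{\act}\gamma$. The closure conditions on fragments in
\cite{GBK} then yield the edges for all modalities in $\act$. All the examples of
fragments given there express their edges.
\end{remark}

\subsection{Reachable models and witnesses}

A Kripke structure is \emph{reachable} if each world and each element of a rigid
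sort is the value of a name.

\begin{definition}[Witness]\label{def:witness}
The witnesses of $\at{k}\gamma$ over $\Delta$ are the following finite sets of
sentences.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
$\gamma$ & witnesses of $\at{k}\gamma$ & \\ \hline
atomic, or $\neg\delta$ & $\{\at{k}\gamma\}$ & \\
$\vee\Phi$ & $\{\at{k}\delta\}$ & for $\delta\in\Phi$\\
$\at{l}\delta$ & $\{\at{l}\delta\}$ & \\
$\store{z}\delta$ & $\{\at{k}\theta(\delta)\}$ & where $\theta(z)=k$\\
$\Exists{X}\delta$ & $\{\at{k}\theta(\delta)\}$ &
  for substitutions $\theta\colon X\to\emptyset$ over $\Delta$\\
$\pos{\act}\delta$ &
$\{\at{k_0}\pos{\lambda_1}k_1,\dots,\at{k_{n-1}}\pos{\lambda_n}k_n,\
\at{k_n}\delta\}$ & for words $\lambda_1\dots\lambda_n$ in the language of $\act$\\
 & & and nominals $k_0=k,k_1,\dots,k_n$
\end{tabular}
\end{center}
\end{definition}

\begin{lemma}\label{lemma:witness}
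Let $\A$ be a Kripke structure and $\at{k}\gamma$ a sentence, both over $\Delta$.
\begin{enumerate}[label=(W\arabic*),nosep]
\item\label{W1} If $\A$ satisfies a witness of $\at{k}\gamma$, then
$\A\models\at{k}\gamma$.
\item\label{W2} If $\A\models\at{k}\gamma$ and $\A$ is reachable, then $\A$
satisfies a witness of $\at{k}\gamma$.
\item\label{W3} Let $E$ be a set of nominals and rigid constants of $\Delta$ not
occurring in $\at{k}\gamma$, with infinitely many of each sort in $S^\ext$. If
$\A\models\at{k}\gamma$, then $\A$ can be made to satisfy a witness of
$\at{k}\gamma$ by reinterpreting members of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{W1} is read off the definition of satisfaction and Fact~\ref{fact:subst}. So
is its converse, for every $\A$, in the first four rows of the table.
In the last two rows, $\A\models\at{k}\gamma$ asserts the existence of finitely
many elements: values for $X$ that make $\delta$ true at $W_k$, or the worlds
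$w_1,\dots,w_n$ of an $\act$-path from $W_k$ to a world where $\delta$ holds. Any
names for these elements give a witness that is true in $\A$ (for $\exists$, by
Fact~\ref{fact:subst}). In \ref{W2} such names exist. In \ref{W3} we let distinct
members of $E$ denote the elements, which affects neither $k$ nor $\delta$.
\end{proof}

\section{Limits of Kripke structures}\label{sec:limits}

In this section, $\alpha$ is an infinite cardinal, $\Delta$ is a signature with a
name of each sort in $S^\ext$, and $(\A^j)_{j<\alpha}$ is any sequence of Kripke
structures over $\Delta$. A statement holds \emph{eventually} if there is
$j_0<\alpha$ such that it is true of $\A^j$ whenever $j_0\leq j<\alpha$. If each
of finitely many statements holds eventually, then so does their conjunction.
Hence ``$t$ and $t'$ eventually have the same value'' is an equivalence relation
on the names of each sort. We write $[t]$ for the class of $t$, and use the same
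notation for tuples.

\begin{definition}[Limit]\label{def:limit}
The limit $\A^\infty=(W,M)$ of the sequence has as worlds the classes of nominals,
with $W_k=[k]$. At every world, the carrier of a sort $s$ is the set of classes of
names of sort $s$, or a fixed singleton if there are no such names. For
modalities $\lambda$, and function symbols $\sigma$ and relation symbols $\pi$ of
$\Sigma$, we put
\begin{align*}
([k],[l])\in W_\lambda &\quad\text{iff}\quad
  \at{k}\pos{\lambda}l\text{ holds eventually},\\
[t]\in M_{[k],\pi} &\quad\text{iff}\quad (@_k\pi)(t)\text{ holds eventually},\\
M_{[k],\sigma}([t]) &\quad=\quad[(@_k\sigma)(t)],
\end{align*}
for all nominals $k,l$ and all tuples $t$ of rigid terms that make the right-hand
side well sorted. On arguments not covered by these clauses, $\pi$ and $\sigma$
are interpreted arbitrarily.
\end{definition}

The clauses do not depend on the choice of representatives, because in each $\A^j$
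the truth of $\at{k}\pos{\lambda}l$ and $(@_k\pi)(t)$, and the value of
$(@_k\sigma)(t)$, are determined by the values of $k$, $l$ and $t$. For a rigid
symbol the clause covers all arguments and its right-hand side does not depend on
$k$, so the symbol has the same interpretation at all worlds. Thus $\A^\infty$ is
a Kripke structure.

\begin{lemma}\label{lemma:atomic}
The limit $\A^\infty$ is reachable. An edge, or a sentence $\at{k}\gamma$ with
$\gamma$ atomic, holds in $\A^\infty$ iff it holds eventually.
\end{lemma}

\begin{proof}
By induction on terms, $\A^\infty_t=[t]$ for all names $t$. So $\A^\infty$ is
reachable, and two names of the same sort have the same value in $\A^\infty$ iff
they eventually do. By Definition~\ref{def:limit}, an edge, or an atom
$(@_l\pi)(t)$ with $t$ rigid, also holds in $\A^\infty$ iff it holds eventually.

Every $\at{k}\gamma$ with $\gamma$ atomic amounts to one of these statements. If
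$\gamma$ is a nominal $l$, it says that $k$ and $l$ have the same value.
Otherwise, replace each flexible symbol $x$ that occurs in $\gamma$ without a
prefix $@$ by its copy $@_kx$. The result is equivalent to $\at{k}\gamma$, and it
is an equation between names or an atom $(@_l\pi)(t)$ with $t$ rigid.
\end{proof}

We say that the sequence \emph{settles} $\at{k}\gamma$ if $\at{k}\neg\gamma$ holds
eventually or there is a witness of $\at{k}\gamma$ that holds eventually.

\begin{theorem}[Limit Theorem]\label{th:limit}
Let $\Delta$ be a signature of a fragment $\Lg$, and suppose that the sequence
settles $\at{k}\gamma$ for all nominals $k$ and all $\gamma\in\Sen^\Lg(\Delta)$.
Then, for all such $k$ and $\gamma$,
\[
\A^\infty\models\at{k}\gamma\quad\text{iff}\quad
\at{k}\gamma\text{ holds eventually}.
\]
\end{theorem}

\begin{proof}
By \ref{W1}, for all such $k$ and $\gamma$,
\begin{equation}\label{eq:one}
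\text{exactly one of $\at{k}\gamma$ and $\at{k}\neg\gamma$ holds eventually.}
\end{equation}
We argue by induction on the number of sentence-building operators in $\gamma$,
for all $k$ at once. Substitutions do not change this number.

\pcase{For $\gamma$ atomic} This is Lemma~\ref{lemma:atomic}.

\pcase{For $\gamma=\neg\delta$} By \ref{F3}, $\delta\in\Sen^\Lg(\Delta)$. By the
induction hypothesis, $\A^\infty\models\at{k}\neg\delta$ iff $\at{k}\delta$ does
not hold eventually. By \eqref{eq:one}, this means that $\at{k}\neg\delta$ holds
eventually.

\pcase{For any other $\gamma$} By \ref{F2} and \ref{F3}, each member of a witness
of $\at{k}\gamma$ is an edge or a sentence $\at{l}\delta$ in which
$\delta\in\Sen^\Lg(\Delta)$ has fewer operators than $\gamma$. So each of the
following statements is equivalent to the preceding one.

\smallskip\noindent
\begin{tabular}{@{\quad}r@{\quad}l@{\qquad}l}
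1 & $\A^\infty\models\at{k}\gamma$ & \\
2 & some witness of $\at{k}\gamma$ holds in $\A^\infty$ &
  {\small by \ref{W1} and \ref{W2}, as $\A^\infty$ is reachable}\\
3 & some witness of $\at{k}\gamma$ holds eventually &
  {\small by Lemma~\ref{lemma:atomic} and induction, as witnesses are finite}\\
4 & $\at{k}\gamma$ holds eventually &
  {\small by \ref{W1} and \eqref{eq:one}, as $\at{k}\gamma$ is settled}
\end{tabular}

\smallskip\noindent
This completes the induction.
\end{proof}

\section{Omitting Types Theorem}\label{sec:ott}

Let $\Delta$ be a signature of a fragment $\Lg$. A \emph{type} is a set
$\Gamma\subseteq\Sen^\Lg(\Delta[X])$, where $X$ is a finite set of variables. A
Kripke structure over $\Delta$ \emph{omits} $\Gamma$ if none of its expansions to
$\Delta[X]$ satisfies $\Gamma$.

\begin{definition}[Omitting types syntactically \cite{GBK}]\label{def:omit}
A theory $T\subseteq\Sen^\Lg(\Delta)$ \emph{$\alpha$-omits} $\Gamma$ if the
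following holds for every set $C$ of new constants with fewer than $\alpha$ of
each sort:
\begin{itemize}
\item[($*$)] if $\theta\colon X\to C$ is a substitution over $\Delta$,
$p\subseteq\Sen^\Lg(\Delta[C])$, $\card(p)<\alpha$, and $T\cup p$ is satisfiable,
then $T\cup p\not\models\theta(\Gamma)$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:C}
In that case ($*$) also holds when $C$ has $\alpha$ constants of each sort in
$S^\ext$. Indeed, let $C'\subseteq C$ consist of the constants occurring in $p$ or
$\theta(X)$, together with one of each sort. A substitution $C\to C'$ that fixes
$C'$ leaves $p$ unchanged, so $p\subseteq\Sen^\Lg(\Delta[C'])$ by \ref{F2}. Now
($*$) for $C'$ gives a model of $T\cup p$ in which $\theta(\Gamma)$ fails, and we
expand it to $\Delta[C]$.
\end{remark}

\begin{theorem}[Extended Omitting Types Theorem]\label{th:ott}
Let $\alpha$ be an infinite cardinal, and let $\Lg$ be a fragment that is
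semantically closed under negation and retrieve and expresses its edges. Suppose
that $\alpha=\omega$ or $\Lg$ is compact. Let $\Delta$ be a signature of $\Lg$ of
power at most $\alpha$, and let $T\subseteq\Sen^\Lg(\Delta)$ be a satisfiable
theory that $\alpha$-omits each of the types
$\Gamma^i\subseteq\Sen^\Lg(\Delta[X^i])$, $i<\alpha$. Then $T$ has a model that
omits every $\Gamma^i$. Its set of worlds and all its carrier sets can be taken of
cardinality at most $\alpha$.
\end{theorem}

\begin{proof}
Let $C$ consist of $\alpha$ new constants of each sort in $S^\ext$. A \emph{task}
is either a sentence $\at{k}\gamma$ over $\Delta[C]$ with
$\gamma\in\Sen^\Lg(\Delta[C])$, or a pair $(i,\theta)$, where $i<\alpha$ and
$\theta\colon X^i\to C$ is a substitution over $\Delta$. Since $\Delta[C]$ has
power $\alpha$ and each $X^i$ is finite, there are $\alpha$ tasks. List them in
order type $\alpha$.

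\smallskip\noindent
S1) \emph{The sequence.}
By recursion on $j<\alpha$, we choose a Kripke structure $\A^j$ over $\Delta[C]$
and a finite set $q_j$ of sentences over $\Delta[C]$ that $\Lg$ expresses, in such
a way that
\[
\A^j\models T\cup p_j\cup q_j,\qquad\text{where }
p_j\coloneqq\textstyle\bigcup_{h<j}q_h .
\]
At stage $j$ the set $T\cup p_j$ is satisfiable. For $j=0$ this is a hypothesis,
and for $j=h+1$ the structure $\A^h$ is a model. If $j$ is a limit ordinal, then
$\alpha>\omega$ and every finite subset of $T\cup p_j$ holds in an earlier $\A^h$,
so compactness applies. As the $q_h$ are finite, $\card(p_j)<\alpha$. Therefore
$C$ has infinitely many constants of each sort that do not occur in $T\cup p_j$.
We now consider the $j$-th task.

\pcase{For $\at{k}\gamma$} Take a model $\A$ of $T\cup p_j$. If
$\A\models\at{k}\neg\gamma$, let $\A^j\coloneqq\A$ and
$q_j\coloneqq\{\at{k}\neg\gamma\}$. Otherwise apply \ref{W3}, with $E$ the set of
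constants of $C$ that occur neither in $p_j$ nor in $\at{k}\gamma$. This gives a
model $\A^j$ of $T\cup p_j$ that satisfies a witness $q_j$ of $\at{k}\gamma$.

\pcase{For $(i,\theta)$} Apply Remark~\ref{rem:C} to a set $p$ consisting of one
$\Lg$-equivalent for each member of $p_j$. We get a model of $T\cup p_j$, a
sentence $\gamma\in\Gamma^i$ and a world $w$ at which $\theta(\gamma)$ is false.
Take a nominal $c\in C$ that occurs neither in $p_j$ nor in $\theta(\gamma)$.
Obtain $\A^j$ by reinterpreting $c$ as $w$, and let
$q_j\coloneqq\{\at{c}\neg\theta(\gamma)\}$.

\smallskip
In both cases $\Lg$ expresses the members of $q_j$, by \ref{F2}, \ref{F3} and the
hypotheses on $\Lg$.

\smallskip\noindent
S2) \emph{The limit.}
Each $q_j$ holds from stage $j$ onwards. So the tasks of the first kind ensure
that Theorem~\ref{th:limit} applies to $(\A^j)_{j<\alpha}$ over $\Delta[C]$. Let
$\B$ be the reduct of $\A^\infty$ to $\Delta$. There are $\alpha$ names, so $\B$
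has the stated size.

If $\gamma\in T$ and $k$ is a nominal of $\Delta[C]$, then $\at{k}\gamma$ holds in
every $\A^j$, and hence in $\A^\infty$. Every world of $\A^\infty$ is named, so
$\B\models T$.

Since $\A^\infty$ is reachable, any expansion of $\B$ to $\Delta[X^i]$ equals
$\A^\infty\red_\theta$ for some $\theta\colon X^i\to C$. The task $(i,\theta)$
provides $c$ and $\gamma\in\Gamma^i$ such that $\at{c}\neg\theta(\gamma)$ holds
eventually. As $\theta(\gamma)$ is an $\Lg$-sentence, Theorem~\ref{th:limit} gives
$\A^\infty\not\models\at{c}\theta(\gamma)$. By Fact~\ref{fact:subst}, $\gamma$ is
false at the world $[c]$ of $\A^\infty\red_\theta$. Hence $\B$ omits $\Gamma^i$.
\end{proof}

\begin{remark}\label{rem:scope}
In \cite{GBK} the set $X^i$ is required to be finite in each sort, which allows it
to be infinite when there are infinitely many rigid sorts. Step S2 of the proof
there relies on there being at most $\alpha$ substitutions for $X^i$, that is, on
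$\alpha^{\card(X^i)}=\alpha$. Our proof works unchanged under this condition. We
used finiteness only to count the tasks and, in Remark~\ref{rem:C}, to have
$\card(X^i)<\alpha$, which the condition implies.
\end{remark}

\section{Omitting types without the conventions}\label{sec:examples}

We show that neither convention can be removed, even for $\alpha=\omega$. The
proof of Theorem~\ref{th:ott} does not depend on this section.

\begin{example}[A fragment that does not express its edges]\label{ex:edges}
Let $\Lg$ have the signatures in which $\Sigma$ has no sorts, so that its relation
symbols $\pi$ are propositional, and the sentences
\[
\gamma\Coloneqq\pi\mid\neg\gamma\mid\vee\Phi\mid\at{k}\gamma\mid
\pos{\lambda}\gamma .
\]
Nominals occur only as subscripts of $@$. This is a fragment, also according to
\cite[\S4.2]{GBK}, and it is closed under negation and retrieve. Take a modality
$\lambda$, flexible propositional symbols $u,r_0,r_1,\dots$ and nominal variables
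$x,y$, and let
\begin{align*}
T&\coloneqq\{\pos{\lambda}u,\ \pos{\lambda}\neg u\}\cup
\{(\pos{\lambda}r_n)\Rightarrow r_n,\
(\pos{\lambda}\neg r_n)\Rightarrow\neg r_n\mid n<\omega\},\\
\Gamma&\coloneqq\{\at{x}u,\ \at{y}\neg u\}\cup
\{(\at{x}r_n)\Leftrightarrow(\at{y}r_n)\mid n<\omega\}.
\end{align*}
The theory says that every world has a successor satisfying $u$ and a successor
satisfying $\neg u$, and that it agrees with all its successors on every $r_n$. It
has a model with two worlds, and no model of it omits $\Gamma$.

Nevertheless, $T$ $\omega$-omits $\Gamma$. Let $\A\models T\cup p$ with $p$
finite, and let $\theta(x)=c$ and $\theta(y)=d$. If $c$ and $d$ are the same
nominal, then $\A\not\models\theta(\Gamma)$. Otherwise choose $r_n$ not occurring
in $p$. Let $\B$ be the disjoint union of two copies of $\A$, with the truth value
of $r_n$ reversed throughout the second copy. Interpret the nominals other than
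$d$ in the first copy. Interpret $d$ as that copy of its old value which disagrees
with $c$ on $r_n$. By induction, an $\Lg$-sentence without $r_n$ has at both
copies of a world $w$ the truth value that it has at $w$ in $\A$. Moreover, each
world of $\B$ still agrees with its successors on $r_n$. So $\B\models T\cup p$,
while $\B\not\models\theta(\Gamma)$.
\end{example}

For fragments of this kind, the proof of Theorem~\ref{th:ott} still gives the
conclusion if edges are admitted in the sets $p$ of Definition~\ref{def:omit} and,
when $\alpha>\omega$, in the definition of compactness.

\begin{example}[A type with one variable of each of infinitely many sorts]
Work in full $\HDFOLR$, over a signature with rigid sorts $s_n$ and rigid unary
relation symbols $\pi_n$ on $s_n$, for $n<\omega$, and no function symbols. Let
$x_n$ and $y_n$ be variables of sort $s_n$, and put
\[
T\coloneqq\{\Exists{y_n}\pi_n(y_n)\mid n<\omega\},\qquad
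\Gamma\coloneqq\{\pi_n(x_n)\mid n<\omega\}.
\]
Then $T$ is satisfiable, and no model of $T$ omits $\Gamma$. On the other hand,
given $\theta$ and a model of $T\cup p$ with $p$ finite, choose $n$ such that no
term or variable of sort $s_n$ occurs in $p$. Add to the carrier of $s_n$ a new
element outside $\pi_n$, and let the constant $\theta(x_n)$ denote it. The result
satisfies $T\cup p$ but not $\theta(\Gamma)$. So $T$ $\omega$-omits $\Gamma$.
\end{example}

\section{Conclusion}

The Omitting Types Theorem for fragments of $\HDFOLR$ follows from a lemma on
witnesses, a limit construction and a single recursion. The limit can be formed
for any sequence of Kripke structures, and the Limit Theorem needs only closure
under subsentences and substitutions. Negation, retrieve and edges serve to record
inside the fragment what has been decided at each stage, and compactness serves
only to pass limit ordinals. Since each stage records finitely many sentences,
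singular cardinals need no special care.

\end{document}
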